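\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\h{{\mathcal H}}
\def\bh{{\mathcal B}({\mathcal H})}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fs{\mathfrak s}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\ff{\mathfrak f}
\def\ufi{\mathfrak u_{\phi}^{(0)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Her}{Her}

\begin{document}

\title{Bi-invariant metrics on Banach-Lie groups\\ and the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
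We study Banach-Lie groups $G$ that carry a bi-invariant metric, or equivalently Banach-Lie algebras $\g$ with a norm invariant for the adjoint action. We prove a Gelfand-Naimark theorem for this class: there is a Lie algebra homomorphism $\pi$ from $\g$ to the anti-Hermitian operators of a Hilbert space such that
$$
\|\pi(x)\|=\|\ad x\|\qquad\mbox{for all }x\in\g .
$$
In particular, if $G$ is connected, it has a norm continuous unitary representation whose kernel is exactly its center. Then we classify these algebras when the underlying space is reflexive: $\g$ is the unconditional sum of its center and of simple ideals, and each simple ideal is either a compact Lie algebra or the anti-Hermitian part of a symmetrically normed ideal on a real, complex or quaternionic Hilbert space. This extends Schue's classification from Hilbert spaces to all reflexive Banach spaces.
\end{abstract}

\section{Introduction}

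A norm in the Lie algebra $\g$ of a Banach-Lie group $G$ defines a left invariant Finsler metric, and the metric is bi-invariant precisely when
$$
\|\Ad_gx\|=\|x\|,\qquad g\in G,\ x\in\g .
$$
In finite dimension the connected groups with such a metric are completely understood, and the argument takes a few lines. The closure of $\Ad(G)$ is compact, so averaging produces an invariant inner product in $\g$. This makes $G$, modulo its center, a group of unitary matrices. Moreover the orthogonal complement of an ideal is an ideal, so $\g$ is the sum of its center and of compact simple Lie algebras, which are known from the Killing-Cartan list. See Milnor \cite{milnor} for Riemannian metrics, and Larotonda and Rey \cite{lr} for general bi-invariant distances.

In infinite dimension there is no Haar measure, and $\g$ need not have any invariant inner product. Still, examples abound. There are the unitary groups of $C^*$-algebras, and the classical groups $\mathcal U_\phi$ of unitary operators $u$ such that $u-1$ belongs to a symmetrically normed ideal \cite{dharpe}. Antezana, Larotonda and Varela \cite{alv0,alv} proved that the one-parameter groups of $\mathcal U_\phi$ are short paths, as long as the exponent has uniform norm at most $\pi$, for every symmetric norm. Larotonda \cite{larotonda} later showed that their local minimality is a consequence of bi-invariance alone. This raises the question of which groups have a bi-invariant metric. The definition does not mention Hilbert space, while the standard noncommutative examples are all made of Hilbert space operators.

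\medskip

Answers are known in the presence of additional structure. If the invariant norm is a Hilbert norm, the classification is due to Schue \cite{schue1,schue2}. For associative algebras, the Vidav-Palmer theorem \cite{bd} says that a unital Banach algebra spanned by its Hermitian elements is a $C^*$-algebra. For the $JB^*$-triples of Kaup \cite{kaup}, which correspond to certain Lie algebras with a given grading of length three, Friedman and Russo \cite{fr2} proved a Gelfand-Naimark theorem. Fern\'andez L\'opez \cite{fl} described the strongly prime Banach-Lie algebras that contain extremal elements. General Banach-Lie algebras with an invariant norm appear under the name {\em elliptic} in the work of Neeb \cite{neeb1}. To our knowledge, no representation theorem was available for them, and no classification beyond the Hilbert case.

\medskip

In this paper we show that both conclusions of the finite dimensional theory survive. The first one holds with no hypothesis on the Banach space: {\em every connected Banach-Lie group with a bi-invariant metric is, modulo its center, a group of unitary operators}. The second one holds for reflexive spaces: {\em the Lie algebra splits into its center and simple ideals, and the infinite dimensional simple ideals are the Lie algebras of the classical groups of symmetric norms}, over the real numbers, the complex numbers or the quaternions. Thus the groups studied in \cite{alv0} and their real and quaternionic versions are, locally, the only infinite dimensional simple groups of this geometry that are modelled on reflexive spaces.

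The difficulty is to find root vectors in an algebra where $\ad x$ may have no nonzero eigenvalues. We find them in a second dual, and this requires showing first that the second dual is a Lie algebra. The tool is a positivity property of the Hermitian elements of an arbitrary Banach algebra. Two further ideas come from earlier work. The use of the extreme part of the spectrum of $\ad x$ goes back to Schue \cite{schue2}, and the passage from abelian inner ideals to Jordan structures is standard in the algebraic theory \cite{flbook}. Besides classical facts on numerical ranges and compact Lie algebras, we use three published theorems: on the second dual of a $JB^*$-triple, on Lie algebras generated by extremal elements, and Schue's classification. Each is stated where it is needed.

\medskip

The paper is organized in the following way. Section \ref{normas} fixes the notation on invariant norms and Hermitian elements. In Section \ref{bidual} we prove the positivity property (Proposition \ref{positivo}) and extend the bracket to the second dual. In Section \ref{repre} we construct root vectors and a Hilbert space from them, which leads to the first main result, Theorem \ref{gn}, and to its version for groups, Corollary \ref{grupos}. In Section \ref{unicas} we identify the ideals spanned by root vectors and prove the second main result, the classification Theorem \ref{clasif}.

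\section{Invariant norms}\label{normas}

Let $\g$ be a real Banach-Lie algebra, that is, a real Banach space with a continuous Lie bracket. We write $\B(X)$ for the bounded operators of a Banach space $X$, and $\bh_{ah}$ for the anti-Hermitian operators of a Hilbert space $\h$. No separability is assumed.

\begin{defi}
The norm of $\g$ is {\em invariant} if $e^{\ad x}$ is an isometry for every $x\in\g$.
\end{defi}

\begin{rem}\label{metrica}
If the topology of a Banach-Lie group $G$ is given by any bi-invariant distance, then $\g$ has an equivalent norm preserved by $\Ad(G)$. Indeed, let $B_r$ be the open ball of radius $r$ in $\g$, with $\exp$ injective on $B_{2r}$. Choose a conjugation invariant neighborhood $W\subset\exp B_r$ of the identity, and $\delta>0$ with $\exp B_\delta\subset W$. If $y\in B_\delta$, then $\exp(t\Ad_gy)\in W$ for $t\in[0,1]$, so $\|t\Ad_gy\|$ never equals $r$. Hence $\|\Ad_g\|\le r/\delta$, and $\sup_g\|\Ad_gy\|$ is the required norm.
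\end{rem}

The basic examples are the following. Let $\h$ be an infinite dimensional Hilbert space over $\R$, $\C$ or the quaternions. Let $\phi$ be a symmetric gauge function, i.e.\ a norm on the finitely supported real sequences that is invariant under permutations and changes of sign. If $x$ has finite rank and singular values $s(x)$, put $\|x\|_\phi=\phi(s(x))$. The completion of the finite rank operators in this symmetric norm is the minimal ideal $\mathcal I_\phi^{(0)}$, see \cite{gohberg}. Its anti-Hermitian part
$$
\ufi(\h)=\{x\in\mathcal I_\phi^{(0)}:x^*=-x\}
$$
is the Lie algebra of $\mathcal U_\phi^{(0)}=\{u\mbox{ unitary}:u-1\in\mathcal I_\phi^{(0)}\}$, and its norm is invariant. For the Hilbert-Schmidt norm we write $\mathfrak u_2(\h)$.

\medskip

Let $\A$ be a complex unital Banach algebra. A {\em state} is a functional $\varphi$ with $\|\varphi\|=\varphi(1)=1$. An element $a$ is {\em Hermitian} if $\|e^{ita}\|=1$ for all real $t$, or equivalently if $\varphi(a)\in\R$ for all states. We use the following facts, for which we refer to \cite{bd}.
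\begin{itemize}
\item The Hermitian elements form a closed real subspace $\Her(\A)$, stable under $(a,b)\mapsto i[a,b]$. The formula $(a+ib)^*=a-ib$ defines an involution of $\Her(\A)+i\Her(\A)$.
\item An element of $\A$ annihilated by all the states is zero.
\item If $a$ is Hermitian, the values $\varphi(a)$ fill the convex hull of the spectrum $\sigma(a)$, and $\|a\|$ equals the spectral radius (Sinclair's theorem).
\item If $\A=\B(X)$, the set of values $\varphi(T)$ is the closed convex hull of the numbers $\Lambda(Tu)$, where $u\in X$, $\Lambda\in X^*$ and $\|u\|=\|\Lambda\|=\Lambda(u)=1$.
\item Write $h\ge0$ if $h$ is Hermitian with nonnegative spectrum. Then $\|e^{-\zeta h}\|\le1$ for ${\rm Re}\,\zeta\ge0$.
\end{itemize}
The last property and Cauchy's estimate give
\begin{equation}\label{cauchy}
\|he^{-sh}\|\le 1/s\qquad\mbox{for }h\ge0,\ s>0 .
\end{equation}
We also need Bernstein's inequality: if an entire function with values in a Banach space has exponential type at most $\tau$ and is bounded by $M$ on $\R$, its derivative is bounded by $\tau M$ on $\R$.

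\medskip

Suppose that $\g$ has an invariant norm. In $\g_\C=\g+i\g$ we put
$$
\|x+iy\|=\max_\theta\|x\cos\theta-y\sin\theta\|,\qquad (x+iy)^*=-x+iy .
$$
Operators of $\g$ extend to $\g_\C$ with the same norm, and $[z,w]^*=[w^*,z^*]$. If $h\in i\g$, then $\ad h$ is a Hermitian element of $\B(\g_\C)$. Hence $(\ad z)^*=\ad(z^*)$ for every $z$. The involution shows that $\sigma(\ad h)$ is symmetric, so its largest point is $\|\ad h\|$. Being a boundary point of the spectrum, it is an approximate eigenvalue.

\begin{rem}\label{ultra}
Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultrapower $\hat\g$ is the space of bounded sequences in $\g$ modulo those with $\lim_\omega\|x_n\|=0$. It is a Banach-Lie algebra with an invariant norm, and it contains $\g$ as the constant sequences. For $h\in i\g$ the operator $\ad h$ has the same norm on $\hat\g_\C$ as on $\g_\C$, and on $\hat\g_\C$ this norm is an eigenvalue.
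\end{rem}

\section{The bracket and the second dual}\label{bidual}

In a Banach algebra the square of a Hermitian element need not be Hermitian, and a state can take negative values on it. In this section we show that there are nevertheless enough states with $\varphi(z^*z)\ge0$ on the span of the Hermitian elements. Given $h\ge0$ in $\A$, we call $\psi\in\A^*$ a {\em ground functional} of $h$ if
$$
\psi(ha)=\psi(ah)=0\qquad\mbox{for all }a\in\A,
$$
and a {\em ground state} if in addition it is a state. We start with a lemma on these functionals.

\begin{lem}\label{fundamental}
Let $h\ge0$, with $0\in\sigma(h)$.
\begin{enumerate}
\item There exists a ground state of $h$.
\item If $x\in\A$ is annihilated by all the ground states of $h$, it is annihilated by all its ground functionals.
\item If $\varphi$ is a ground state, $z\in\Her(\A)+i\Her(\A)$ and $s>0$, then $\varphi(z^*he^{-sh}z)\ge0$.
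\end{enumerate}
\end{lem}
\begin{proof}
Let $\A$ act on $\A^*$ by $(a\psi)(b)=\psi(ba)$, and let $Y=\{\psi:h\psi=0\}$. If $Y$ were zero, the left ideal $\A h$ would be dense, hence would contain $1$. Then $e^{-sh}\to0$ by (\ref{cauchy}), which contradicts $0\in\sigma(h)$. Define
$$
(P\psi)(b)=\lim_{n\to\omega}\psi(be^{-nh}).
$$
By (\ref{cauchy}), $P$ is a contractive projection of $\A^*$ onto $Y$, and $P(h\psi)=0$ for all $\psi$. Therefore, if $\psi\in Y$ and $\Lambda\in Y^*$ satisfy $\|\psi\|=\|\Lambda\|=\Lambda(\psi)=1$, then $a\mapsto\Lambda(P(a\psi))$ is a ground state. This proves the first item.

If $x$ is as in the second item, it follows that the operator $\psi\mapsto P(x\psi)$ of $Y$ is annihilated by all the states of $\B(Y)$, so it is zero. A ground functional $\psi$ belongs to $Y$, and thus
$$
\psi(x)=\lim_{n\to\omega}\psi(e^{-nh}x)=P(x\psi)(1)=0 .
$$

For the third item, let $y$ be Hermitian. The function $t\mapsto\varphi(e^{-ity}he^{ity})$ is nonnegative and vanishes at $t=0$, where its second derivative is $2\varphi(yhy)$. Hence
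\begin{equation}\label{hessiano}
\varphi(yhy)\ge0 .
\end{equation}
For $r,r'>0$ consider the integrable function
$$
f(t)=\frac1{2\pi}\Big(\frac1{r+it}-\frac1{r'+it}\Big),\qquad \overline{f(t)}=f(-t).
$$
Since $\zeta\mapsto e^{i\zeta h}$ is bounded in the upper half plane, the residue theorem gives
$$
\int_\R f(t)e^{ith}dt=e^{-rh}-e^{-r'h}=:q,\qquad \int_\R\overline{f(t)}e^{ith}dt=0 .
$$
The element
$$
y=\int_\R e^{ith}\big(f(t)z+\overline{f(t)}z^*\big)e^{-ith}\,dt
$$
is Hermitian. Because $\varphi$ is a ground state, $\varphi(ay)=\varphi(aqz)$ and $\varphi(ya)=\varphi(z^*qa)$ for all $a\in\A$. So (\ref{hessiano}) reads $\varphi(z^*hq^2z)\ge0$. Take $r=s/2$ and let $r'\to\infty$. Then $hq^2\to he^{-sh}$ by (\ref{cauchy}), and the claim follows.
\end{proof}

The next proposition is the main analytic tool of the paper. The idea is to perturb $h$ until its ground states cannot be distinguished by a given finite set of Hermitian elements.

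\begin{prop}\label{positivo}
For every $h\in\Her(\A)$ there is a state $\varphi$ such that $\varphi(h)=\min\sigma(h)$ and
\begin{equation}\label{pos}
\varphi(z^*z)\ge0\qquad\mbox{for all }z\in\Her(\A)+i\Her(\A).
\end{equation}
\end{prop}
\begin{proof}
Fix $\epsilon>0$ and Hermitian elements $x_1,\dots,x_m$. By weak$^*$ compactness of the set of states, it is enough to find a state with $\varphi(h)\le\min\sigma(h)+\epsilon$ that satisfies (\ref{pos}) for $z$ in the complex span of the $x_j$.

The function
$$
\lambda(t)=\min\sigma\Big(h+\sum_jt_jx_j\Big)=\min_\varphi\Big(\varphi(h)+\sum_jt_j\varphi(x_j)\Big),\qquad t\in\R^m,
$$
is concave, so it has points of differentiability arbitrarily close to $0$. Let $t$ be one of them with $\|\sum t_jx_j\|\le\epsilon/2$, and put $k=h+\sum t_jx_j-\lambda(t)\ge0$. Every ground state of $k$ attains the minimum that defines $\lambda(t)$, so its value at $x_j$ is $\partial_j\lambda(t)$. Thus all the ground states of $k$ agree on the $x_j$.

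Let $\varphi$ be one of them. Then $\varphi(h)\le\min\sigma(h)+\epsilon$. Let $z$ be in the span of the $x_j$, and let $c=\varphi(z)$. By the second item of Lemma \ref{fundamental}, applied to $z-c$, every ground functional $\psi$ of $k$ satisfies $\psi(z)=c\,\psi(1)$. We apply this to
$$
\psi(a)=\lim_{n\to\omega}\varphi(z^*e^{-nk}a),
$$
which is a ground functional by (\ref{cauchy}), and has $\psi(1)=\varphi(z^*)=\bar c$. We obtain $\lim_\omega\varphi(z^*e^{-nk}z)=|c|^2$. On the other hand, by the third item of the lemma,
$$
\varphi(z^*z)-\varphi(z^*e^{-nk}z)=\int_0^n\varphi(z^*ke^{-sk}z)\,ds\ge0 .
$$
Therefore $\varphi(z^*z)\ge|c|^2\ge0$.
\end{proof}

\begin{coro}\label{arens}
Let $\fa$ be a closed real Lie subalgebra of $i\Her(\A)$. The bracket of $\fa$ extends to a separately weak$^*$ continuous bracket on $\fa^{**}$, which makes $\fa^{**}$ a Banach-Lie algebra with an invariant norm.
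\end{coro}
\begin{proof}
Let $S$ be the weak$^*$ compact convex set of the states that satisfy (\ref{pos}). By Proposition \ref{positivo} and Sinclair's theorem, $\|h\|=\max_{\varphi\in S}|\varphi(h)|$ for Hermitian $h$. By the Hahn-Banach theorem, every $\xi\in\fa^*$ then has the form $\xi(x)=c_1\varphi_1(ix)-c_2\varphi_2(ix)$, with $\varphi_j\in S$ and $c_j\ge0$. The Cauchy-Schwarz inequality for the forms $\varphi_j(z^*w)$ gives
$$
|\xi([x,y])|\le p(x)p(y),\qquad\mbox{where }\ p(x)^2=2(c_1\varphi_1+c_2\varphi_2)(x^*x).
$$
Here $p$ is a continuous Hilbert seminorm on $\fa$. So $\xi([x,y])=\langle TJx,Jy\rangle$, where $J$ is a bounded map from $\fa$ to a real Hilbert space and $T$ is a bounded operator of that space. Replacing $J$ by $J^{**}$ we obtain a separately weak$^*$ continuous extension of this form to $\fa^{**}$. By Goldstine's theorem the extension is unique and has the same norm. In particular it depends linearly and continuously on $\xi$, and this defines $[x,y]\in\fa^{**}$ for $x,y\in\fa^{**}$.

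Antisymmetry and the Jacobi identity pass to $\fa^{**}$ by taking weak$^*$ limits in one variable at a time. The norm of $\fa$ is invariant, because $e^{\ad x}y=e^xye^{-x}$. Expanding the exponential we get
$$
\|y+t[x,y]\|\le1+5t^2\qquad\mbox{for }\|x\|,\|y\|,|t|\le1 .
$$
This inequality passes to $\fa^{**}$ in the same way. Hence $\|e^{\ad x}\|\le\lim_n\|1+\frac1n\ad x\|^n\le1$ for every $x\in\fa^{**}$, and the same holds for $-x$.
\end{proof}

\section{Existence of unitary representations}\label{repre}

Recall from \cite{kaup} that a {\em $JB^*$-triple} is a complex Banach space $Z$ with a continuous product $\{z,w,u\}$, symmetric and bilinear in $z,u$ and conjugate linear in $w$, such that the operators $z\Box w=\{z,w,\cdot\}$ satisfy
\begin{equation}\label{jordan}
(z\Box w)\{a,b,c\}=\{(z\Box w)a,b,c\}-\{a,(w\Box z)b,c\}+\{a,b,(z\Box w)c\},
\end{equation}
and moreover $z\Box z\ge0$ in $\B(Z)$ and $\|z\Box z\|=\|z\|^2$. These objects appear at the top of the spectrum of any $\ad h$.

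\begin{lem}\label{tope}
Let $\g$ have an invariant norm, let $h\in i\g$ with $\mu=\|\ad h\|>0$, and assume that
$$
Z=\{z\in\g_\C:[h,z]=\mu z\}
$$
is nonzero. Then $[Z,Z]=0$ and $[Z,[Z,\g_\C]]\subset Z$. With an equivalent norm and the product $\{z,w,u\}=\frac12[[z,w^*],u]$, the space $Z$ is a $JB^*$-triple.
\end{lem}
\begin{proof}
Put $D=\ad h$, so that $\mu\pm D\ge0$. Since $2\mu$ is not an eigenvalue of $D$, we have $[Z,Z]=0$. For $z,w\in Z$, the operator $T=\ad z\,\ad w$ satisfies $(D-\mu)T=T(D+\mu)$, hence
$$
e^{\zeta(D-\mu)}T=Te^{\zeta(D+\mu)},\qquad\zeta\in\C .
$$
The left side is bounded for ${\rm Re}\,\zeta\ge0$ and the right side for ${\rm Re}\,\zeta\le0$. By Liouville's theorem both are constant, so $(D-\mu)T=0$. This proves $[Z,[Z,\g_\C]]\subset Z$, and in particular $(\ad z)^3=0$ for $z\in Z$.

If $w\in Z$, then $Dw^*=-\mu w^*$. So $[z,w^*]$ commutes with $h$, and the product takes values in $Z$. It is symmetric in the outer variables because $[Z,Z]=0$, and (\ref{jordan}) expresses that $\ad[z,w^*]$ is a derivation. The operator $z\Box z$ is Hermitian because $[z,z^*]\in i\g$.

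Let us see that $z\Box z\ge0$. Take $u\in Z$ and a functional $\Lambda$ on $Z$ with $\|u\|=\|\Lambda\|=\Lambda(u)=1$. Extend $\Lambda$ to $\g_\C$ with norm one, and replace it by a weak$^*$ cluster point of $\Lambda e^{-n(\mu-D)}$. This does not change it on $Z$, and now $\Lambda(\mu-D)=0$ by (\ref{cauchy}). Thus $T\mapsto\Lambda(Tu)$ is a ground state of $\mu-D$ in $\B(\g_\C)$. Apply the third item of Lemma \ref{fundamental} to the element $\ad(z^*)$. Since $D[z^*,u]=0$ and $[z,u]=0$, we obtain
$$
0\le\mu e^{-s\mu}\Lambda([z,[z^*,u]])=2\mu e^{-s\mu}\Lambda((z\Box z)u),
$$
as required.

Next we claim that there is $c>0$ such that
\begin{equation}\label{cubo}
\|\{z,z,z\}\|\ge c\|z\|^3,\qquad z\in Z .
\end{equation}
Otherwise there are unit vectors $z_n\in Z$ with $\{z_n,z_n,z_n\}\to0$. Consider $T=(\ad z_n)_n$ in the Banach algebra of bounded sequences in $\B(\g_\C)$ modulo null sequences. It is nonzero, because $\|[z_n,h]\|=\mu$. It has the form $T=a+ib$ with $a,b$ Hermitian, and it satisfies $T^3=0$ and $[[T,T^*],T]=0$. By the Kleinecke-Shirokov theorem, a commutator $[T,T^*]$ that commutes with $T$ is quasinilpotent. Since it is also Hermitian, it is zero, so $a$ and $b$ commute. Every character of the closed unital algebra that they generate is real on $a$ and $b$, and vanishes on the nilpotent element $a+ib$. Hence $a$ and $b$ have spectral radius zero, and $T=0$. This contradiction proves (\ref{cubo}).

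Finally put $|z|=\|z\Box z\|^{1/2}$. This is the supremum of the Hilbert seminorms $\varphi(z\Box z)^{1/2}$, where $\varphi$ runs over the states of $\B(Z)$. So it is a seminorm, and by (\ref{cubo}) it is an equivalent norm. The maps $e^{it\,w\Box w}$ are isometries for the original norm and preserve the product, so they preserve $|\cdot|$. Therefore $w\Box w$ is also Hermitian for the new norm. Its spectrum has not changed, and by Sinclair's theorem neither has its operator norm. Thus $(Z,|\cdot|)$ is a $JB^*$-triple.
\end{proof}

\begin{defi}
Let $\fm$ be a Banach-Lie algebra with an invariant norm. A {\em root vector} of $\fm$ is a nonzero element $e\in\fm_\C$ such that
$$
[[e,e^*],e]=2e\qquad\mbox{and}\qquad[e,[e,\fm_\C]]\subset\C e .
$$
\end{defi}

\begin{rem}\label{sl2}
Suppose that $e\ne0$ satisfies $[[e,e^*],e]=2e$ and $(\ad e)^3=0$. Then $e$, $k=[e,e^*]$ and $e^*$ span a copy of $\mathfrak{sl}_2$, and also $(\ad e^*)^3=0$. By the representation theory of $\mathfrak{sl}_2$, the space $\fm_\C$ is an algebraic direct sum of irreducible modules of dimension at most three. So $\ad k$ is diagonalizable with eigenvalues in $\{0,\pm1,\pm2\}$, and the range of $(\ad e)^2$ is the eigenspace of the eigenvalue $2$.

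If $e$ is a root vector, so is $e^*$, and this eigenspace is $\C e$. We denote by $f_e(y)e$ the component of $y\in\fm_\C$ in it. Then $f_e$ is a continuous functional, $f_e(e)=1$, and
\begin{equation}\label{fe}
[e^*,[e^*,y]]=-2f_e(y)e^* .
\end{equation}
\end{rem}

To produce root vectors we use the following theorem. {\em If $Z\neq0$ is a $JB^*$-triple, then $Z^{**}$ is a $JB^*$-triple whose product is separately weak$^*$ continuous and extends that of $Z$} (Dineen \cite{dineen}, Barton and Timoney \cite{bt}). {\em Moreover $Z^{**}$ contains a minimal tripotent, that is, an element $e\ne0$ such that}
\begin{equation}\label{minimal}
\{u\in Z^{**}:\{e,e,u\}=u\}=\C e .
\end{equation}
In fact every extreme point of the unit ball of the dual space of $Z$ is supported by one (Friedman and Russo \cite[Proposition 4]{fr1}).

\begin{prop}\label{raices}
Let $\g$ have an invariant norm. There is a Banach-Lie algebra $\fm$ with an invariant norm, and a continuous homomorphism $\iota:\g\to\fm$, with the following properties.
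\begin{enumerate}
\item $\|\ad\iota(x)\|\le\|\ad x\|$ for every $x\in\g$.
\item If $\ad x\ne0$, there is a root vector $e$ of $\fm$ with $[\iota(x),e]=i\|\ad x\|\,e$.
\item The group of isometric automorphisms of $\g$ acts by automorphisms on $\fm$, in such a way that $\iota$ is equivariant and $e^{\ad x}$ acts as $e^{\ad\iota(x)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\fa$ be the norm closure of $\{\ad y:y\in\hat\g\}$ in $\A=\B(\hat\g_\C)$. Let $\fm=\fa^{**}$, with the bracket of Corollary \ref{arens}, and let $\iota(x)=\ad x\in\fa\subset\fm$. An isometric automorphism of $\g$ acts on $\hat\g$ termwise, on $\fa$ by conjugation, and on $\fm$ by its second transpose. This gives the third item.

For $x\in\g$ and $y\in\hat\g$, the entire function $\zeta\mapsto\ad(e^{\zeta\ad x}y)$ has exponential type at most $\|\ad x\|$, and on the real line its norm is $\|\ad y\|$. By Bernstein's inequality,
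$$
\|[\ad x,\ad y]\|\le\|\ad x\|\,\|\ad y\| .
$$
So $\ad\iota(x)$ has norm at most $\|\ad x\|$ on $\fa$, hence also on $\fm$.

Now let $\mu=\|\ad x\|>0$. By Remark \ref{ultra} there is $z\neq0$ in $\hat\g_\C$ with $[x,z]=i\mu z$. This $z$ is not central, so $\ad z$ is a nonzero element of
$$
Z=\{w\in\fa_\C:[\iota(x),w]=i\mu w\}.
$$
Thus Lemma \ref{tope} applies to $\fa$ and $h=-i\iota(x)$. Identify $Z^{**}$ with the weak$^*$ closure of $Z$ in $\fm_\C$. By separate weak$^*$ continuity, its triple product is still $\frac12[[z,w^*],u]$, the operator $\ad\iota(x)$ equals $i\mu$ on it, and
$$
[Z^{**},Z^{**}]=0,\qquad[Z^{**},[Z^{**},\fm_\C]]\subset Z^{**}.
$$
Let $e\in Z^{**}$ be a minimal tripotent. Then $[[e,e^*],e]=2e$ and $(\ad e)^3=0$. For $y\in\fm_\C$, the element $u=[e,[e,y]]$ belongs to $Z^{**}$, and $[[e,e^*],u]=2u$ by Remark \ref{sl2}. By (\ref{minimal}), $u\in\C e$. So $e$ is a root vector.
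\end{proof}

\subsection{The Hilbert space of the root vectors}

An element $e$ of a complex Lie algebra $L$ is {\em extremal} if $[e,[e,L]]\subset\C e$. We need the following theorem of Cohen, Steinbach, Ushirobira and Wales \cite{csuw}, which rests on work of Zel'manov and Kostrikin: {\em a complex Lie algebra generated by finitely many extremal elements is finite dimensional.} The inner product below is a Hermitian version of the bilinear form introduced in \cite{csuw}.

\begin{lem}\label{zocalo}
Let $\fm$ have an invariant norm. Let $\fs_\C$ be the linear span of its root vectors, and let $\fs=\fs_\C\cap\fm$.
\begin{enumerate}
\item $\fs$ is a subalgebra. It is the algebraic direct sum of ideals $\fs_j$, each of them a directed union of finite dimensional compact simple Lie algebras. Every root vector belongs to one of the $(\fs_j)_\C$.
\item Any two root vectors in $(\fs_j)_\C$ are conjugate under the group generated by $e^{\ad y}$, $y\in\fs_j$. If $e$ is one of them and $y\in(\fs_j)_\C$, then $e^{\ad y}e$ is a scalar multiple of a root vector.
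\item There is an inner product on $\fs_\C$ such that $\langle u,e\rangle=f_e(u)$ for every root vector $e$. It is preserved by all the automorphisms of $\fm$, the ideals $\fs_j$ are mutually orthogonal, and its norm satisfies $\|[y,u]\|_2\le\sqrt2\,\|y\|_2\|u\|_2$ for $y\in\fs$, $u\in\fs_\C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be a finite set of root vectors, stable under the involution. The complex Lie algebra $\fl_F$ generated by $F$ is finite dimensional, and it is the complexification of $\fl_F\cap\fm$. This real form has an invariant norm, so it is a compact Lie algebra. It is semisimple, because the generators are commutators. By (\ref{fe}), a root vector $e^*\in\fl_F$ belongs to any simple ideal of $\fl_F$ on which $f_e$ does not vanish. Hence every root vector in $\fl_F$ belongs to a simple ideal, and every simple ideal contains an element of $F$.

Let $\fl$ be a simple ideal of $\fl_F$, and let $e\in\fl$ be a root vector, $k=[e,e^*]$. Choose a maximal abelian subalgebra of $\fl\cap\fm$ that contains $ik$. It preserves the eigenspace $\C e$ of $\ad k$. So $\C e$ is the root space of a root $\alpha$, and $k$ is its coroot. The root $\alpha$ is long. Otherwise, since the long roots span, there would be a long root $\beta$ with $\beta(k)\ge2$, contradicting Remark \ref{sl2}.

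Maximal tori are conjugate, the Weyl group is transitive on the long roots, and the torus multiplies $e$ by arbitrary scalars of modulus one. Therefore the root vectors contained in $\fl$ form one orbit of the compact adjoint group, and in particular they span $\fl$. The line $\C e$ is the highest root space for a suitable order, so it is preserved by a Borel subgroup. By the Iwasawa decomposition, its orbit under the complex adjoint group coincides with its orbit under the compact one.

It follows that $\fs_\C$ is the directed union of the $\fl_F$. If $F\subset F'$, a simple ideal of $\fl_F$ meets a simple ideal of $\fl_{F'}$ in a root vector, and hence is contained in it. Call two root vectors equivalent if they lie in the same simple ideal of some $\fl_F$, and let $(\fs_j)_\C$ be the spans of the equivalence classes. The first two items are now clear.

Let $\kappa_F$ be the invariant symmetric bilinear form on $\fl_F$ which on each simple ideal is the positive multiple of the Killing form with $\kappa_F(e,e^*)=1$ for its root vectors. The form $\langle u,w\rangle=\kappa_F(u,w^*)$ is an inner product. The functional $\kappa_F(\cdot,e^*)$ vanishes on all the eigenspaces of $\ad[e,e^*]$ except $\C e$, so it equals $f_e$. This description does not involve $F$. Therefore the inner products are compatible, and the resulting inner product on $\fs_\C$ is preserved by automorphisms. Finally $\kappa_F(k,k)=2$, so all the roots have length at most $\sqrt2$. For $y\in\fl_F\cap\fm$, the operator $\ad y$ is anti-Hermitian on $\fl_F$, and its nonzero eigenvalues are values of roots at $y$. This gives the last estimate.
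\end{proof}

A Banach-Lie algebra whose norm is invariant and comes from an inner product is called a {\em Hilbert-Lie algebra}. By the lemma, the completion of $\fs$ for $\|\cdot\|_2$ is one.

\subsection{The representation theorem}

\begin{teo}\label{gn}
Let $\g$ be a real Banach-Lie algebra with an invariant norm. Then there is a complex Hilbert space $\h$ and a Lie algebra homomorphism $\pi:\g\to\bh_{ah}$ such that
$$
\|\pi(x)\|=\|\ad x\|\qquad\mbox{for every }x\in\g .
$$
In particular $\pi$ is continuous and its kernel is the center of $\g$. Moreover, there is a unitary representation $U$ on $\h$ of the group of isometric automorphisms of $\g$, with $U(e^{\ad x})=e^{\pi(x)}$.
\end{teo}
\begin{proof}
Let $\fm$ and $\iota$ be as in Proposition \ref{raices}, and let $\h$ be the completion of the space $\fs_\C$ given by Lemma \ref{zocalo}. The isometric automorphisms of $\g$ act on $\fm$, permute its root vectors and preserve the inner product. This defines $U$.

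Fix $x\in\g$ and $u,w\in\fs_\C$. The functional $\langle\cdot,w\rangle$ is a linear combination of functionals $f_e$, so it is the restriction of a continuous functional $f$ on $\fm_\C$. Hence
$$
t\mapsto\langle U(e^{t\ad x})u,w\rangle=f(e^{t\ad\iota(x)}u)
$$
extends to an entire function of exponential type at most $\|\ad x\|$. On the real line it is bounded by $\|u\|_2\|w\|_2$. Bernstein's inequality gives
$$
\|U(e^{t\ad x})-1\|\le|t|\,\|\ad x\| .
$$
Thus $U(e^{t\ad x})=e^{t\pi(x)}$ for an anti-Hermitian operator $\pi(x)$ with $\|\pi(x)\|\le\|\ad x\|$. The formula $\langle\pi(x)u,w\rangle=f([\iota(x),u])$ shows that $\pi$ is linear. For every isometric automorphism $\theta$ we have
\begin{equation}\label{covar}
U(\theta)\pi(x)U(\theta)^{-1}=\pi(\theta x).
\end{equation}
Taking $\theta=e^{t\ad y}$ and differentiating at $t=0$, we see that $\pi$ preserves brackets. Finally, if $\ad x\neq0$, the root vector given by the second item of Proposition \ref{raices} is an eigenvector of $\pi(x)$ with eigenvalue $i\|\ad x\|$. So the two norms are equal.
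\end{proof}

\begin{coro}\label{grupos}
Let $G$ be a connected Banach-Lie group whose topology is given by a bi-invariant distance. Then $G$ has a unitary representation, analytic for the uniform norm, whose kernel is the center of $G$.
\end{coro}
\begin{proof}
Give $\g$ the norm of Remark \ref{metrica} and put $\rho(g)=U(\Ad_g)$. Since $\rho(\exp x)=e^{\pi(x)}$, the representation is analytic, and it is clearly trivial on the center. Suppose that $\rho(g)=1$. By (\ref{covar}), $\Ad_gx-x$ is central in $\g$ for every $x$, so it is fixed by $\Ad(G)$. Then $\Ad_g^nx=x+n(\Ad_gx-x)$, and since $\Ad_g$ is an isometry, $\Ad_g=1$. As $G$ is connected, $g$ is central.
\end{proof}

\begin{coro}\label{isometrias}
Let $X$ be any real or complex Banach space, and let $\g$ be the Lie algebra of the operators $T\in\B(X)$ such that $e^{tT}$ is an isometry for all real $t$. Then the quotient of $\g$ by its center has a faithful continuous representation by anti-Hermitian operators on a Hilbert space.
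\end{coro}
\begin{proof}
The algebra $\g$ is closed in $\B(X)$, and the operator norm is invariant.
\end{proof}

\section{Uniqueness of the classical groups}\label{unicas}

In this section we look for root vectors in $\g$ itself. Throughout, $\g$ has an invariant norm, and $\fs=\bigoplus_j\fs_j$ is the subalgebra of $\g$ given by Lemma \ref{zocalo} for $\fm=\g$.

\subsection{Simple ideals and symmetric norms}

We use Schue's theorem \cite{schue1,schue2}, in the form recalled in \cite[Section 1]{neeb2}: {\em an infinite dimensional Hilbert-Lie algebra with no nontrivial closed ideals is isomorphic to $\mathfrak u_2(\h)$, for a real, complex or quaternionic Hilbert space $\h$.} Let $\ff(\h)$ be the algebra of anti-Hermitian operators of finite rank, with zero trace in the complex case. It is a dense ideal of $\mathfrak u_2(\h)$. It is simple, since it is a directed union of simple algebras $\mathfrak{so}(n)$, $\mathfrak{su}(n)$ or $\mathfrak{sp}(n)$.

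\begin{prop}\label{ideales}
The closure $\g_j$ of $\fs_j$ is an ideal of $\g$. If $\fs_j$ is infinite dimensional, it can be identified with $\ff(\h)$ for a real, complex or quaternionic Hilbert space $\h$, and there is a symmetric gauge function $\phi$ such that
\begin{equation}\label{dos}
\|x\|\le\|x\|_\phi\le2\|x\|,\qquad x\in\fs_j .
\end{equation}
\end{prop}
\begin{proof}
Let $e\in(\fs_j)_\C$ be a root vector and let $y\in\g$. For small $t$, the root vector $e^{t\ad y}e$ is not orthogonal to $e$, because $f_e$ is continuous. So it belongs to $(\fs_j)_\C$. Differentiating, $[y,e]\in(\g_j)_\C$, and this proves that $\g_j$ is an ideal.

Assume that $\fs_j$ is infinite dimensional, and let $\fk$ be its completion for $\|\cdot\|_2$. By (\ref{fe}) and continuity,
$$
[e^*,[e^*,y]]=-2\langle y,e\rangle e^*,\qquad y\in\fk_\C .
$$
A nonzero ideal of $\fk$, closed or not, cannot be orthogonal to all the root vectors. By this formula its complexification contains one of them. Since $\fs_j$ is simple, the ideal contains $\fs_j$. Thus Schue's theorem applies and we may write $\fk=\mathfrak u_2(\h)$. Taking the ideal $\ff(\h)$, we also get $\fs_j\subset\ff(\h)$.

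For the reverse inclusion we compare the two norms. By Lemma \ref{zocalo}, all the root vectors in $(\fs_j)_\C$ have the same norm $c$ in $\g_\C$, and norm one in $\fk_\C$. Fix one of them, $e$, and put $\Phi(y)=e^{\ad y}e$ for $y\in(\fs_j)_\C$. Since $\Phi(y)$ is a multiple of a root vector,
$$
\|\Phi(y)\|=c\,\|\Phi(y)\|_2\le c\,e^{2\|y\|_2}.
$$
The map $\Phi$ is holomorphic along every complex line. By Cauchy's estimates it is therefore Lipschitz from $\|\cdot\|_2$ to $\|\cdot\|$ on $\|\cdot\|_2$-bounded sets.

Now let $y\in\fk$, and take $y_n\in\fs_j$ with $\|y_n-y\|_2\to0$. The root vectors $e_n=\Phi(y_n)$ converge in $\g_\C$ to an element $e'$ of norm $c$, which is again a root vector. As $\langle e_n,e'\rangle=f_{e'}(e_n)\to1$, we have $e'\in(\fs_j)_\C$ and $\|e_n-e'\|_2\to0$. Hence $e^{\ad y}e=e'$. We conclude that $\fs_j$ is invariant under $e^{\ad y}$ for every $y\in\fk$. If $y\in\ff(\h)$ and $u\in\fs_j$, the curve $e^{t\ad y}u$ spans a finite dimensional subspace of $\fs_j$, so its derivative $[y,u]$ lies in $\fs_j$. Thus $\fs_j$ is an ideal of $\ff(\h)$, and they coincide.

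It remains to construct $\phi$. Two unitarily equivalent elements of $\ff(\h)$ are conjugate under the group $SO(V)$, $SU(V)$ or $Sp(V)$ of a large finite dimensional subspace $V$. So they have the same norm in $\g$. Fix an orthonormal sequence in $\h$. For a finitely supported real sequence $t$, let $\delta(t)\in\ff(\h)$ be the block diagonal operator with blocks
$$
\begin{pmatrix}0&-t_n\\ t_n&0\end{pmatrix},
$$
and put $\phi(t)=\|\delta(t)\|$. Permutations and changes of sign of $t$ give unitarily equivalent operators, so $\phi$ is a symmetric gauge function.

Let $x\in\ff(\h)$ be supported in a finite dimensional subspace $V$, with $\dim V\ge3$, and let $V'$ be an orthogonal copy of $V$. Over each of the three fields, the operator $x\oplus(-x)$ on $V\oplus V'$ is unitarily equivalent to $\delta(s(x))$. Hence
$$
\|x\|_\phi=\|x\oplus(-x)\|\le2\|x\| .
$$
The average of the conjugates of $x\oplus(-x)$ under $SO(V')$, $SU(V')$ or $Sp(V')$ is $x\oplus0$. This gives $\|x\|\le\|x\|_\phi$.
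\end{proof}

\subsection{Classification for reflexive norms}

A Banach space is an {\em Asplund space} if every continuous convex function on it is Fr\'echet differentiable on a dense set. Reflexive spaces and spaces with separable dual are Asplund. So are the closed subspaces of an Asplund space, while $\ell^1$ is not; see \cite{phelps}.

\begin{lem}\label{frechet}
If $\g$ is a nonabelian Asplund space with an invariant norm, then $\g$ has a root vector.
\end{lem}
\begin{proof}
The convex function $\nu(x)=\|\ad x\|$ is Fr\'echet differentiable at some $x$ with $\mu=\nu(x)>0$. Call $\alpha$ its derivative there. Let
$$
Z=\{z\in\hat\g_\C:[x,z]=i\mu z\},
$$
which is nonzero by Remark \ref{ultra}. Suppose that $y=(y_n)\in\hat\g$ commutes with $x$, and put $a=\lim_\omega\alpha(y_n)$. The restriction $T$ of $-i\ad y$ to $Z$ is Hermitian. Since Fr\'echet differentiability is uniform over bounded sets of directions,
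$$
\|\mu+tT\|\le\lim_\omega\nu(x+ty_n)=\mu+ta+o(t).
$$
Using both signs of $t$ we get $\sigma(T)=\{a\}$, and so $T=a$ by Sinclair's theorem.

It follows that for $z,w\in Z$ the operator $z\Box w$ is a scalar $c(z,w)$. By Lemma \ref{tope}, $c(z,z)>0$ if $z\ne0$. The symmetry $\{z,z,u\}=\{u,z,z\}$ reads $c(z,z)u=c(u,z)z$. Hence $Z$ is one dimensional. Lemma \ref{tope} now shows that a suitably normalized generator of $Z$ is a root vector of $\hat\g$.

We finish by showing that $Z\subset\g_\C$. Take unit vectors $z_n\in\g_\C$ with $[x,z_n]-i\mu z_n\to0$. If they had no convergent subsequence, we could assume that $\|z_n-z_m\|\ge\epsilon>0$ for $n\ne m$. The shifted sequences $(z_{n+m})_n$, $m\ge0$, would then form an infinite $\epsilon$-separated set of unit vectors in $Z$, which is impossible. So a subsequence converges, and its limit spans $Z$.
\end{proof}

\begin{teo}\label{clasif}
Let $\g$ be a real Banach-Lie algebra with an invariant norm.
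\begin{enumerate}
\item Suppose that $\g$ is an infinite dimensional Asplund space with no nontrivial closed ideals. Then $\g$ is isomorphic to $\ufi(\h)$, for some symmetric gauge function $\phi$ and some real, complex or quaternionic Hilbert space $\h$, and under this isomorphism $\|x\|\le\|x\|_\phi\le2\|x\|$.
\item Suppose that $\g$ is reflexive, with center $\mathfrak z$. Then there are closed, mutually commuting ideals $\g_j$ such that every $x\in\g$ has a unique unconditionally convergent expansion
$$
x=x_0+\sum_jx_j,\qquad x_0\in\mathfrak z,\ x_j\in\g_j .
$$
Each $\g_j$ is either a finite dimensional compact simple Lie algebra, or an algebra $\ufi(\h_j)$ as in the first item, with $\phi$ depending on $j$.
\end{enumerate}
\end{teo}
\begin{proof}
In both cases $\g$ is Asplund. Let $\g_j$ be the ideals of Proposition \ref{ideales}. If $\g_j$ is finite dimensional, it is compact and simple. Otherwise, by (\ref{dos}), it is the closure of $\ff(\h)$ in $\ufi(\h)$. This closure is all of $\ufi(\h)$, except when $\h$ is complex and the trace is continuous for $\|\cdot\|_\phi$. In that case $\phi$ would be equivalent to the $\ell^1$ norm, and the operators $\delta(t)$ would span a copy of $\ell^1$ in $\g$, which is excluded. So every $\g_j$ has the stated form. By Lemma \ref{frechet} there is at least one of them if $\g$ is not abelian, and the first item follows.

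Now assume that $\g$ is reflexive. For a set $J$ of indices, let $\fs_J=\bigoplus_{j\in J}\fs_j$. Its closure $\g_J$ is an ideal, and we denote by $\mathfrak c_J$ its centralizer. The finite dimensional semisimple subalgebras $\fl\subset\fs_J$ form a directed family with union $\fs_J$. The adjoint action of each $\fl$ integrates to a norm continuous isometric action on $\g$ of a compact simply connected group. Let $E_\fl$ be the average over this group. It is a contraction that fixes $\mathfrak c_J$ and vanishes on $\fl$. Its range commutes with $\fl$, and $y-E_\fl y\in\g_J$ for all $y\in\g$.

By reflexivity, the net $(E_\fl)$ has a cluster point $E_J$ in the weak operator topology. From the properties just listed, $E_J$ is a contractive projection with range $\mathfrak c_J$ and kernel $\g_J$. Thus
$$
\g=\mathfrak c_J\oplus\g_J .
$$
Take for $J$ the set of all the indices. A root vector of $\mathfrak c_J$ would be a root vector of $\g$ outside $(\g_J)_\C$, so there is none. By Lemma \ref{frechet}, $\mathfrak c_J$ is abelian, and therefore $\mathfrak c_J=\mathfrak z$. In particular $\mathfrak z+\fs$ is dense in $\g$.

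Let $P_j=1-E_{\{j\}}$. It is a projection onto $\g_j$ that vanishes on $\mathfrak z$ and on the other ideals. For a finite set $F$ of indices, the identity $\sum_{j\in F}P_j=1-E_F$ holds on $\mathfrak z+\fs$, hence everywhere. So these partial sums have norm at most $2$. They converge pointwise to $1-E_J$ on $\mathfrak z+\fs$, and therefore on all of $\g$. This gives the expansion, with $x_0=E_Jx$ and $x_j=P_jx$. Applying the $P_j$ shows that it is unique.
\end{proof}

\begin{coro}\label{clasicos}
Let $G$ be an infinite dimensional Banach-Lie group with a bi-invariant Finsler metric given by the norm of its Lie algebra. Suppose that the Lie algebra has no nontrivial closed ideals, and that it is reflexive or has separable dual. Then $G$ is locally isomorphic to a real, complex or quaternionic group $\mathcal U_\phi^{(0)}$, by a local isomorphism that changes the length of curves by a factor between $1$ and $2$.
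\end{coro}
\begin{proof}
The isomorphism of Theorem \ref{clasif} integrates to a local isomorphism, and both metrics are left invariant.
\end{proof}

\begin{rem}
Some hypothesis on the Banach space is needed in Theorem \ref{clasif}. The algebra $C([0,1],\mathfrak{su}(2))$ with the supremum norm has trivial center, but no root vectors and no minimal closed ideals. In the second item, reflexivity cannot be weakened to the Asplund property. Indeed, let $p$ be a projection of infinite rank and corank in a separable Hilbert space. The real span of $ip$ and the compact anti-Hermitian operators has separable dual and trivial center, and the compact operators form an ideal with no complementary ideal.
\end{rem}

\begin{rem}
The center cannot be recovered in Theorem \ref{gn}. For infinite dimensional $\h$, the quotient of $\bh_{ah}\oplus\bh_{ah}$ by the central line $\R(i,i\sqrt2)$ has an invariant norm, and it is not the Lie algebra of any Banach-Lie group \cite{dl}. By \cite{vek}, it has no faithful continuous representation on a Banach space. This obstruction is absent in Corollary \ref{isometrias}, and we do not know whether in that case the center can be represented as well.
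\end{rem}

\end{document}
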